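# A short valuative proof of Miyazaki's theorem on the Nisnevich topology with modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyazaki proved that his Mayer–Vietoris squares of proper modulus pairs form a complete, regular and subcanonical cd-structure, and that they give exact sequences of sheaves with transfers. We give a short proof, for the same squares and over any field. We replace each modulus pair by a height function on the valued points of its interior. Morphisms become maps that do not increase height, fibre products become maxima, and Miyazaki's off-diagonal condition becomes one inequality.

## 1. Introduction

### 1.1. Definitions and statement

The definitions are those of [KMSY1] and [Mi]. Fix a field $k$. Schemes are separated and of finite type over $k$, except for spectra of fields and semilocal rings.

A *modulus pair* $M=(\overline M,M^\infty)$ is a scheme with an effective Cartier divisor whose complement $M^\circ$, the *interior*, is smooth. Then $\overline M$ is reduced and $M^\circ$ is dense. The pair is *proper* if $\overline M$ is proper.

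An *elementary correspondence* is an integral closed subscheme $Z\subset L^\circ\times M^\circ$ that is finite and surjective over a component of $L^\circ$. It is *admissible* if its closure $\overline Z\subset\overline L\times\overline M$ is proper over $\overline L$, and $L^\infty\ge M^\infty$ on the normalization of $\overline Z$. The admissible ones freely generate a group
$$\mathbb Z_{\rm tr}(M)(L)\subset \mathbf{Cor}(L^\circ,M^\circ).$$
A morphism $L\to M$ is a morphism of interiors whose graph lies in this group. This defines the category $\underline{\mathbf M}\mathbf{Sm}$ and its full subcategory $\mathbf{MSm}$ of proper pairs.

Commutative squares will be written
$$
T:\qquad
\begin{array}{ccc}
W&\xrightarrow{\ v\ }&V\\
{\scriptstyle q}\downarrow\ &&\ \downarrow{\scriptstyle p}\\
U&\xrightarrow{\ u\ }&X.
\end{array}
$$
A square of schemes is an *elementary Nisnevich square* if it is cartesian, $u$ is an open immersion, $p$ is étale, and $p$ is an isomorphism over $(X\setminus U)_{\rm red}$.

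For an étale map $e:Y\to\overline M$, put $M_Y=(Y,e^*M^\infty)$. An *$\underline{\rm MV}$-square* is a square isomorphic to one obtained by applying $Y\mapsto M_Y$ to an elementary Nisnevich square with lower right corner $\overline M$.

If $p:V\to X$ is étale on interiors, then $V\times_XV$ exists and splits as $V\sqcup{\rm OD}(p)$, the diagonal and the *off-diagonal*. We reprove this in §2. A square $T$ in $\mathbf{MSm}$ is an *MV-square* [Mi, Def. 4.2.1] if:

* **(MV1)** $T$ is cartesian.
* **(MV2)** There is a morphism $S\to T$ from an $\underline{\rm MV}$-square that is the identity on $X$ and an isomorphism on all four interiors.
* **(MV3)** The map ${\rm OD}(q)\to{\rm OD}(p)$ is an isomorphism.

Each class of squares generates a topology, in which the families $\{u,p\}$ are coverings and the empty family covers $\emptyset$. These are the $\underline{\rm MV}$-topology on $\underline{\mathbf M}\mathbf{Sm}$ and the MV-topology on $\mathbf{MSm}$.

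**Theorem** (Miyazaki [Mi, Theorem 1]).

1. *The MV-squares form a complete and regular cd-structure. In particular, a presheaf of sets $F$ on $\mathbf{MSm}$ is a sheaf if and only if $F(\emptyset)$ is a point and $F$ sends MV-squares to cartesian squares.*
2. *The $\underline{\rm MV}$-topology and the MV-topology are subcanonical.*
3. *Every $\mathbb Z_{\rm tr}(M)$ is an $\underline{\rm MV}$-sheaf. For every MV-square, the following sequence of $\underline{\rm MV}$-sheaves is exact:*
$$
0\to\mathbb Z_{\rm tr}(W)\xrightarrow{(q_*,v_*)}\mathbb Z_{\rm tr}(U)\oplus\mathbb Z_{\rm tr}(V)\xrightarrow{u_*-p_*}\mathbb Z_{\rm tr}(X)\to0.\tag{1}
$$

### 1.2. Previous work and what is new

The only earlier proof I know is Miyazaki's. It followed work of Kahn and Miyazaki on Mayer–Vietoris sequences [KM1], and its results are quoted in [KM2] and [KMSY3].

That proof develops canonical models of fibre products, a lifting theorem for elementary correspondences, and an off-diagonal functor compatible with base change. It obtains regularity from derived squares, and subcanonicity from normalized graphs and a lemma of Krishna and Park. It also imports from [KMSY1]:

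* the calculus of fractions (Prop. 1.9.2);
* completeness and regularity for $\underline{\rm MV}$-squares (Th. 4.1.2);
* the sheaf property of $\mathbb Z_{\rm tr}(M)$ (Th. 2);
* exactness for $\underline{\rm MV}$-squares (Th. 4.5.7).

The new contribution here is the proof. A single test for admissibility (Lemma 1) turns (MV1) and (MV3) into two numerical conditions (Lemma 3), and these replace the machinery above. **No result about modulus pairs is assumed.** In particular, we prove the sheaf property and the surjectivity in (3), for which [Mi] relies on [KMSY1]. The method also shows that (MV1) and (MV3) are necessary for exactness (§5).

Several ideas are borrowed.

* The heights are Weil's local heights. Valuations are used to study moduli by Rülling–Saito [RS] and Kelly–Miyazaki [KeM].
* The blow-up in Lemma 2 and the use of flattening in §4.5 come from [KMSY1].
* The case distinction in §4.4 is Miyazaki's.
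* The henselian lifting in §4.5 is Voevodsky's (see [MVW, Prop. 6.12]), and the induction there is the usual one for Nisnevich covers.

### 1.3. General facts used

Besides basic scheme theory, including henselian local rings, we use four classical results.

**(F1) cd-structures** [Vo, Lemmas 2.5 and 2.9, Def. 2.10, Cor. 2.17]. A cd-structure is complete if every morphism to $\emptyset$ is an isomorphism, and all base changes of distinguished squares exist and are distinguished.

It is by definition regular if every distinguished square is cartesian, has $u$ a monomorphism, and makes
$$\rho(V)\sqcup\big(\rho(W)\times_{\rho(U)}\rho(W)\big)\to\rho(V)\times_{\rho(X)}\rho(V)$$
an epimorphism. Here $\rho$ is the sheafified Yoneda functor, which preserves fibre products.

For a complete cd-structure, a presheaf sending $\emptyset$ to a point and distinguished squares to cartesian squares is a sheaf. The converse holds if the structure is also regular.

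**(F2) The valuative criterion** [EGA II, 7.3.8 and 7.3.10]. Proper morphisms have the lifting property for valuation rings. Conversely, to prove that a dominant morphism $Z\to S$ of integral schemes is proper, it suffices to check this property at the generic point of $Z$, for discrete valuation rings with fraction field $k(Z)$.

**(F3) Descent.** For smooth $N$, the presheaves $\operatorname{Hom}(-,N)$ and $\mathbf{Cor}(-,N)$ are étale sheaves on smooth schemes (see [MVW, Lemma 6.2] for the latter). Hence they send elementary Nisnevich squares to cartesian squares.

**(F4) Flattening** [RG, Part I, Th. 5.2.2 and Cor. 5.7.10]. Let $Z\to S$ be proper, and finite over an open subset $S^\circ$. There is a blow-up $S_1\to S$, with centre disjoint from $S^\circ$, such that the closure of $Z|_{S^\circ}$ in $Z\times_SS_1$ is finite over $S_1$.

## 2. Heights

Let $K$ range over the algebraically closed extensions of $k$ equipped with a valuation ${\rm val}:K^\times\to\mathbb R$ that is trivial on $k$. The trivial valuation is allowed. The valuation ring $\mathcal O_K$ is strictly henselian, since every monic polynomial over it splits.

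A $K$-point of a scheme is *integral* if it extends to $\operatorname{Spec}\mathcal O_K$. The extension is unique by separatedness. For a modulus pair $M$ and $x\in M^\circ(K)$, define the *height*
$$
h_M(x)=\begin{cases}{\rm val}(t(x))&\text{if $x$ is integral on }\overline M,\\ \infty&\text{otherwise.}\end{cases}
$$
Here $t$ is an equation of $M^\infty$ near the image of the closed point of $\operatorname{Spec}\mathcal O_K$. The value does not depend on $t$, and it is finite exactly when $x$ is integral.

**Lemma 1.** *An elementary correspondence $Z\subset L^\circ\times M^\circ$ is admissible if and only if*
$$h_M(y)\le h_L(x)\qquad\text{for all $K$ and all }(x,y)\in Z(K).$$

*Proof.* Let $\widetilde Z$ be the normalization of $\overline Z$.

Suppose $Z$ is admissible. We may assume $h_L(x)<\infty$. As $K$ is algebraically closed, $(x,y)$ lifts to $\widetilde Z(K)$. The lift is integral because $\widetilde Z\to\overline L$ is proper. Pulling back $L^\infty\ge M^\infty$ from $\widetilde Z$ to $\mathcal O_K$ gives the inequality.

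Conversely, assume the inequality. Let $R$ be a discrete valuation ring with fraction field $k(Z)$ such that $\operatorname{Spec}k(Z)\to\overline L$ extends to $R$. Extend its valuation to an algebraic closure $K$ of $k(Z)$, and let $(x,y)\in Z(K)$ be the geometric generic point. Then $h_M(y)\le h_L(x)<\infty$, so $y$ is integral. Since $\mathcal O_K\cap k(Z)=R$, the generic point extends to a map $\operatorname{Spec}R\to\overline Z$. By (F2), $\overline Z$ is proper over $\overline L$.

Now take for $R$ the local ring of a prime divisor of $\widetilde Z$. The two heights are the multiplicities of $M^\infty$ and $L^\infty$ along that divisor. Since $\widetilde Z$ is normal, $L^\infty\ge M^\infty$ on it. ∎

Thus a cycle is admissible exactly when the inequality holds on its support. This also shows that admissible cycles compose: a point $(x,z)$ in the support of a composite comes from points $(x,y)$ and $(y,z)$ in the supports of the factors.

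We record three rules.

* **(H1)** A morphism of pairs is a morphism of interiors that does not increase heights. It is an isomorphism exactly when it is an isomorphism on interiors and preserves heights.
* **(H2)** Let $\pi:\overline M_1\to\overline M$ be proper and an isomorphism over $M^\circ$, with $\overline M_1$ reduced and $M^\circ$ dense in it. By (F2), the pair $(\overline M_1,\pi^*M^\infty)$ has the same heights as $M$, so it is isomorphic to $M$. In particular, given $f:M\to N$, we may replace $\overline M$ by the closure of the graph and assume that $f$ extends to $\overline M\to\overline N$.
* **(H3)** For étale $e:Y\to\overline M$, we have $h_{M_Y}(y)=h_M(ey)$ whenever $y$ is integral on $Y$.

**Lemma 2.** *Every smooth closed subscheme $Y\subset M_1^\circ\times M_2^\circ$ is the interior of a pair $P$ with*
$$h_P(x_1,x_2)=\max\big(h_{M_1}(x_1),h_{M_2}(x_2)\big).$$
*If $M_1$ and $M_2$ are proper, so is $P$.*

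*Proof.* Take the reduced closure of $Y$ in $\overline M_1\times\overline M_2$. Let $\overline P$ be its blow-up along its scheme-theoretic intersection with $M_1^\infty\times M_2^\infty$. Let $D_0$ be the exceptional divisor, and let $D_1,D_2$ be the pullbacks of $M_1^\infty,M_2^\infty$. Put
$$P^\infty=D_1+D_2-D_0.$$
Since $0\le D_0\le D_i$ for $i=1,2$, this divisor is effective and has the same support as $D_1+D_2$. Hence $P^\circ=Y$.

The map $\overline P\to\overline M_1\times\overline M_2$ is proper, so $(x_1,x_2)$ is integral exactly when both $x_i$ are. In that case let $a_1,a_2$ be their heights. The ideal of $D_0$ is the sum of the ideals of $D_1$ and $D_2$, so
$$h_P(x_1,x_2)=a_1+a_2-\min(a_1,a_2)=\max(a_1,a_2).\qquad∎$$

Consider morphisms $M_1\to N\leftarrow M_2$, one of them étale on interiors. Apply Lemma 2 to $Y=M_1^\circ\times_{N^\circ}M_2^\circ$. By (H1), the resulting pair is the fibre product $M_1\times_NM_2$. For proper pairs it is the fibre product in both categories, so (MV1) can be tested in either.

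If $p:V\to X$ is étale on interiors, the diagonal is open and closed in $V^\circ\times_{X^\circ}V^\circ$. Its complement
$${\rm OD}(p)^\circ=\{(y,y'): py=py',\ y\ne y'\}$$
is therefore smooth and **closed** in $V^\circ\times V^\circ$. Lemma 2 makes it the interior of a pair ${\rm OD}(p)$ with height $\max(h_V(y),h_V(y'))$. By (H1), $V\times_XV\cong V\sqcup{\rm OD}(p)$. This decomposition determines ${\rm OD}(p)$, so it agrees with Miyazaki's off-diagonal.

## 3. The conditions on a square

**Lemma 3.** *Let $T$ be a square of modulus pairs whose interior is an elementary Nisnevich square. Then (MV1) is equivalent to*
$$h_W(y)=\max\big(h_U(py),h_V(y)\big)\qquad\text{for all }y\in W^\circ(K).\tag{A}$$
*If $y\ne y'$ in $V^\circ(K)$ and $py=py'$, then $py\in U^\circ(K)$. Given (MV1), condition (MV3) is equivalent to*
$$h_U(py)\le\max\big(h_V(y),h_V(y')\big)\qquad\text{for all such }y,y'.\tag{B}$$

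*Proof.* The map $W\to U\times_XV$ is an isomorphism on interiors, and (A) says that it preserves heights.

The map $p$ is injective on the $K$-points over $X^\circ\setminus U^\circ$. This gives the second assertion, and shows that ${\rm OD}(q)$ and ${\rm OD}(p)$ have the same interior. Given (A), their heights at $(y,y')$ are
$$\max\big(h_U(py),h_V(y),h_V(y')\big)\qquad\text{and}\qquad\max\big(h_V(y),h_V(y')\big).$$
These agree exactly when (B) holds. ∎

Directly from the definitions, every $\underline{\rm MV}$-square and every MV-square also has the following property.

**(C)** *After replacing $X$ by an isomorphic pair, there is a Nisnevich cover $e:Y\to\overline X$ such that $X_Y\to X$ factors through $U\sqcup V$.*

Indeed, take for $Y$ the disjoint union of the two middle corners of the underlying Nisnevich square. For an MV-square, use the square $S$ in (MV2).

## 4. Proof of the theorem

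### 4.1. Both cd-structures are complete

A pair mapping to $\emptyset$ has empty interior, so it is empty. By (F1), it remains to check base change along a morphism $f:X'\to X$.

First let $S$ be the $\underline{\rm MV}$-square defined by an elementary Nisnevich square $Q$ over $\overline X$. By (H2), assume that $f$ extends to $\overline{X'}\to\overline X$. For a corner $Y$ of $Q$, put $Y'=Y\times_{\overline X}\overline{X'}$.

The pairs $X'_{Y'}$ and $X_Y\times_XX'$ have the same interior. In both, a point $(y,x')$ has finite height exactly when $y$ and $x'$ are integral. In that case both heights equal $h_{X'}(x')$, by (H3) and the inequality $h_X(fx')\le h_{X'}(x')$. So $S\times_XX'$ is the $\underline{\rm MV}$-square defined by $Q\times_{\overline X}\overline{X'}$.

Now let $T$ be an MV-square and let $X'$ be proper. Then $T\times_XX'$ is a cartesian square of proper pairs. It satisfies (MV2) by what we just proved. Condition (B) for its points $(y,x')\ne(y',x')$ follows from (B) for $y\ne y'$, by taking the maximum of each side with $h_{X'}(x')$. So it is an MV-square.

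### 4.2. Regularity

An MV-square is cartesian, and $u$ is a monomorphism because it is one on interiors.

The square with corners $\emptyset$, $V$, ${\rm OD}(p)$ and $V\sqcup{\rm OD}(p)$ is an $\underline{\rm MV}$-square of proper pairs for which (A) and (B) are vacuous. It is therefore an MV-square, so $V$ and ${\rm OD}(p)$ cover $V\times_XV$. By (MV3), the map ${\rm OD}(p)\to V\times_XV$ factors through $W\times_UW$. This gives the epimorphism required in (F1), and proves part (1).

### 4.3. The presheaves $\operatorname{Hom}(-,N)$ and $\mathbb Z_{\rm tr}(N)$ are sheaves

Both presheaves send $\emptyset$ to a point. By §4.1 and (F1), it suffices to show that they send a square $T$ of either kind to a cartesian square.

By (F3), sections over $U$ and $V$ that agree over $W$ glue to a unique morphism, or finite correspondence, $\alpha$ from $X^\circ$ to $N^\circ$. We identify a morphism with its graph, and must show that $\alpha$ is admissible. With $Y$ as in (C), its pullback $e^*\alpha$ to $X_Y$ is admissible.

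Let $(x,n)$ be a $K$-point of the support of $\alpha$ with $h_X(x)<\infty$. Since $\mathcal O_K$ is strictly henselian, $x$ lifts to an integral point $y$ of $Y$. Since $e$ is étale, the support of $e^*\alpha$ is the preimage of the support of $\alpha$, so it contains $(y,n)$. Hence
$$h_N(n)\le h_{X_Y}(y)=h_X(x).$$
By Lemma 1, $\alpha$ is admissible. This proves part (2) and the first assertion of part (3).

### 4.4. Exactness of (1) on the left and in the middle

We prove this on sections over any pair $L$. The maps $u_*$ and $v_*$ are injective, because $u$ and $v$ are open immersions on interiors.

Suppose $p_*\alpha=u_*\beta$, with $\alpha\in\mathbb Z_{\rm tr}(V)(L)$ and $\beta\in\mathbb Z_{\rm tr}(U)(L)$. We claim that for every component $Z$ of $\alpha$ and every $(l,y)\in Z(K)$,
$$py\in U^\circ(K)\qquad\text{and}\qquad h_U(py)\le h_L(l).\tag{2}$$
Granting this, $Z$ lies in $L^\circ\times W^\circ$, and (A) gives $h_W(y)\le h_L(l)$. So $\alpha=v_*\gamma$ for some $\gamma\in\mathbb Z_{\rm tr}(W)(L)$. Injectivity of $u_*$ then gives $\beta=q_*\gamma$, as required.

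To prove (2), write $p(Z)$ for the image of $Z$ in $L^\circ\times X^\circ$. The cycle $p_*Z$ is a positive multiple of $p(Z)$. If $p(Z)$ is a component of $\beta$, then (2) is Lemma 1 for $\beta$.

Otherwise $p(Z)$ cancels in $p_*\alpha$, so $\alpha$ has a component $Z'\ne Z$ with $p(Z')=p(Z)$. Consider
$$\Gamma=\{(l,y,y')\in Z\times_{L^\circ}Z' : (y,y')\in{\rm OD}(p)^\circ\}.$$
This is closed in $Z\times_{L^\circ}Z'$, hence finite over $Z$. Its image contains $Z\setminus Z'$, because $p(Z)=p(Z')$. That set is dense in $Z$, since $Z$ and $Z'$ are distinct, irreducible and of the same dimension. So $\Gamma\to Z$ is surjective.

Thus every $(l,y)\in Z(K)$ has a partner $(l,y')\in Z'(K)$ with $y'\ne y$ and $py'=py$. By Lemma 3, $py\in U^\circ(K)$. By (B) and the admissibility of $Z$ and $Z'$,
$$h_U(py)\le\max\big(h_V(y),h_V(y')\big)\le h_L(l).$$
This proves (2).

### 4.5. Exactness of (1) on the right

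By (C), it suffices to show that $\mathbb Z_{\rm tr}(X_Y)\to\mathbb Z_{\rm tr}(X)$ is an epimorphism of sheaves. Let $I$ be its image sheaf, and let $Z\in\mathbb Z_{\rm tr}(X)(L)$ be elementary.

Being finite over $L^\circ$, the scheme $Z$ is closed in $L^\circ\times\overline X$, so $\overline Z|_{L^\circ}=Z$. By (F4) and (H2), we may therefore assume that $\overline Z$ is finite over $\overline L$.

Choose a maximal open subset $\Omega\subset\overline L$ such that $Z|_{L_\Omega}$ lies in $I$. One exists because the empty set qualifies and $\overline L$ is noetherian. Suppose that $\Sigma=(\overline L\setminus\Omega)_{\rm red}$ is nonempty, and let $\eta$ be one of its generic points.

The base change of $\overline Z$ to the henselization of $\overline L$ at $\eta$ is a finite disjoint union of henselian local schemes. Its map to $\overline X$ therefore lifts to the Nisnevich cover $Y$. Spreading out, we obtain an étale map $g:E\to\overline L$, a point $\eta'$ over $\eta$ with the same residue field, and an $\overline X$-morphism
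$$s:\overline Z_E=\overline Z\times_{\overline L}E\longrightarrow Y.$$

The map $({\rm pr},s):\overline Z_E\to E\times Y$ is a closed immersion, because its composite to $E\times\overline X$ is one. Over the interior it defines a finite correspondence $\gamma$ from $(L_E)^\circ$ to $(X_Y)^\circ$ with $e_*\gamma=Z|_{L_E}$.

Let $(l,y)$ be a $K$-point of the support of $\gamma$ with $l$ integral on $E$. Then $y$ is integral on $Y$, because $\overline Z_E\to E$ is finite. By (H3) and Lemma 1,
$$h_{X_Y}(y)=h_X(ey)\le h_L(gl)=h_{L_E}(l).$$
So $\gamma$ is admissible, and $Z|_{L_E}$ lies in $I$.

The étale map $g^{-1}(\Sigma)\to\Sigma$ induces an isomorphism of the local rings at $\eta'$ and $\eta$, both being the field $k(\eta)$. After shrinking $E$ around $\eta'$, this map is an open immersion. Then $\Omega$ and $E$ form an elementary Nisnevich square over $\Omega'=\Omega\cup g(E)$.

Hence $L_\Omega$ and $L_E$ cover $L_{\Omega'}$, and $Z|_{L_{\Omega'}}$ lies in $I$. As $\eta\in\Omega'$, this contradicts maximality. So $\Omega=\overline L$, and the theorem is proved. ∎

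## 5. A converse

**Proposition.** *Let $T$ be a square of modulus pairs, not necessarily proper, whose interior is an elementary Nisnevich square. Then (1) is exact on the left and in the middle if and only if (MV1) and (MV3) hold.*

*Proof.* Sufficiency is §4.4, which used only (A) and (B). For necessity, recall that left exactness of a sequence of sheaves can be tested on sections.

Over $L=U\times_XV$, the two projections form a section of the kernel of $u_*-p_*$. So the identity of $W^\circ$ is admissible from $L$ to $W$, which gives (MV1).

Over $L={\rm OD}(p)$, the section $(0,{\rm pr}_1-{\rm pr}_2)$ lies in the kernel. The two graphs are disjoint, so each is admissible from $L$ to $W$. Therefore
$$h_U(py)\le h_W(y)\le\max\big(h_V(y),h_V(y')\big),$$
which is (B). ∎
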